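# The equality case of Jørgensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Kleinian groups generated by a pair for which equality holds in Jørgensen's inequality. Apart from some subgroups of PGL₂(ℤ[i]) and PGL₂(ℤ[e^{πi/3}]), they come from the discrete faithful representations of one sequence of amalgams and from an explicit family of two-bridge orbifolds. We deduce a list of all Jørgensen lattices. We also show that there are exactly fifteen cocompact arithmetic Jørgensen groups, and hence twenty-nine arithmetic ones in all.

## 1. Introduction

If $A,B$ generate a non-elementary Kleinian group, then Jørgensen's inequality [J] says
$$J(A,B)=|\operatorname{tr}^2A-4|+|\operatorname{tr}[A,B]-2|\ge 1 .$$
Call the pair *extremal* if equality holds. A *Jørgensen group* is a non-elementary Kleinian group for which the infimum of $J$ over generating pairs is $1$.

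In a geometrically finite group only finitely many traces lie in any bounded set, so the infimum is attained. For geometrically infinite groups it need not be attained (compare [YY, §4]). We treat all groups, geometrically finite or not, that have an extremal generating pair.

### Previous results

- Jørgensen and Kiikka [JK] showed that in an extremal pair either $A$ is parabolic, or $A$ is elliptic of order at least $7$ and $\operatorname{tr}ABAB^{-1}=1$. They also found the Fuchsian examples. Gehring and Martin [GM] showed that in the elliptic case the group contains a $(2,3,n)$ triangle group.
- Li, Oichi and Sato [LOS] treated the parabolic case when the parameter $\tau$ below is purely imaginary. González-Acuña and Ramírez [GR] treated subgroups of the Picard group.
- Callahan [Ca] proved that the figure-eight knot group is the only torsion-free example, and that there are exactly fourteen non-cocompact arithmetic examples. For cocompact arithmetic groups he gave a criterion but no list. The general classification is his Problem 1.2.
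- Yamashita and Yamazaki [YY] found further examples of infinite covolume. They belong to the case $\gamma=-1$, $m=2$ below.

Our classification has the same form as those of Kleinian groups generated by two parabolics [AOPSY] or by two elliptics of even order [MS]. Those theorems do not cover extremal pairs, in which $B$ is usually loxodromic.

### Notation

Put $\omega=e^{\pi i/3}$. For $7\le n\le\infty$ let $\Delta=\langle A,S\rangle$ be the $(2,3,n)$ triangle group, where $S^2=(SA)^3=1$, and let $\Pi\subset\mathbb H^3$ be its invariant plane. We use the following normalisations, with $\tau\in\mathbb C$ and $A=A^1$.

- For $n<\infty$: $A^\tau(z)=e^{2\pi i\tau/n}z$, the plane $\Pi$ is the unit hemisphere, and $L$ is the axis of $A$. Here $\tau$ matters only modulo $n$.
- For $n=\infty$: $A^\tau(z)=z+\tau$ and $S(z)=-1/z$, and $L$ denotes the point $\infty$.

Let $\kappa$ be the half-turn about the geodesic of $\Pi$ joining the fixed points of $A$ and $S$. It commutes with $S$ and inverts every $A^\tau$. For $n=\infty$ it is $z\mapsto -z$. Put
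$$\iota=A^\tau\kappa,\qquad D=\langle A,\iota\rangle,\qquad G_\tau=\langle\Delta,\iota\rangle,\qquad \Gamma_\tau=\langle\Delta,A^\tau\rangle,$$
and write $\Delta_b=A^b\Delta A^{-b}$ and $\Pi_b=A^b\Pi$.

Let $\Sigma$ be the sphere with cone points of orders $2,2,2,3$. Its group is
$$F=\langle a,s,j\mid s^2=(sa)^3=j^2=(ja)^2=1\rangle ,$$
and $(a,s,j)\mapsto(A,S,\iota)$ defines an epimorphism $\rho_\tau:F\to G_\tau$. The essential simple closed curves $w_r$ on $\Sigma$ are indexed by slopes $r\in\mathbb Q\cup\{\infty\}$, with $w_\infty=a$, $w_0=sj$ and $w_{1/2}=sjsja$. They are all equivalent under homeomorphisms of $\Sigma$.

Let $r\in\mathbb Q$ and let $m\ge2$ be an integer. Attach to $\Sigma\times[0,1]$, along $w_r\times\{1\}$, a 2-handle whose cocore is singular of order $m$. This creates two boundary turnovers (spheres with three cone points), of types $(2,2,m)$ and $(2,3,m)$. Cone off those that are spherical, and call the result $\mathcal O(\infty,r,m)$.

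For $n<\infty$, do the same also along $w_\infty\times\{0\}$ with order $n$, and call the result $\mathcal O(n,r,m)$. Its singular graph is the two-bridge link of slope $r$ together with its upper and lower tunnels. The tunnels are labelled $n$ and $m$, and the four arcs of the link are labelled $2,2,2,3$. Its group is $F/\langle\!\langle a^n,w_r^m\rangle\!\rangle$.

We will show that there is a unique $\tau=\tau_n(r,m)$ with $\operatorname{Im}\tau\ge0$ for which $\rho_\tau$ is the holonomy of a complete hyperbolic structure on the interior of $\mathcal O(n,r,m)$. It is real exactly when $r\in\mathbb Z$ and $m=2$.

Let $\mathcal M_n$ be the set of $\tau$ with $\operatorname{Im}\tau>0$ for which $G_\tau$ is discrete and is the amalgam $\Delta*_{\langle A\rangle}D$. This is a space of discrete faithful representations, so it is described by the usual deformation theory. For $n=\infty$ it is a closed Maskit slice. Set
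$$\mathcal D_n=\mathcal M_n\cup\{\tau_n(r,m): r\in\mathbb Q,\ m\ge2\}.$$

### New results

**Theorem A.** *Up to conjugacy, the non-elementary Kleinian groups generated by an extremal pair are exactly the following, where $\operatorname{Im}\tau\ge0$.*

**(E)** *$\langle A,SA^\tau\rangle=\Gamma_\tau$, with $7\le n<\infty$ and $\tau\in\mathcal D_n$.*

**(P)** *$\big\langle z+1,\ -1/(\gamma(z+\tau))\big\rangle$, where one of the following holds:*

1. *$\gamma=\pm1$ and $\tau\in\mathcal D_\infty\cup(\omega+\mathbb Z)$;*
2. *$\gamma=\pm i$ and $\tau\in(2i+\mathcal D_\infty)\cup\mathbb Z[i]$;*
3. *$\gamma\in\{\pm\omega,\pm\bar\omega\}$ and $\tau\in\mathbb Z[\omega]$.*

**Corollary B.** *The Jørgensen groups of finite covolume are:*

- *those in (E), and those in (P1) with $\gamma=1$, for which $\tau=\tau_n(r,m)\notin\mathbb R$ and $m\le6$;*
- *those in (P1) with $\tau\in\omega+\mathbb Z$;*
- *those in (P2) with $\tau\in i+\mathbb Z$, or with $\tau=2i+\tau_\infty(r,m)$ and $m\le 6$;*
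- *all those in (P3).*

*The cocompact ones are those of the first kind with $n<\infty$ and $m\le5$. For each $7\le n\le\infty$ and $2\le m\le6$, the first kind contains infinitely many conjugacy classes.*

**Theorem C.** *There are exactly fifteen conjugacy classes of cocompact arithmetic Jørgensen groups. They are the groups $\Gamma_\tau$ with $\tau=\tau_n(r,m)$ as in the table.*

| $r$ | $m$ | $n$ |
|---|---|---|
| $0$ | $3$ | $7,8,9,10,14$ |
| $0$ | $4$ | $7,8,10,12$ |
| $0$ | $5$ | $10$ |
| $1/2$ | $2$ | $7,8,10$ |
| $1/2$ | $3$ | $7,9$ |

*Together with Callahan's fourteen, this makes twenty-nine arithmetic Jørgensen groups.*

The main step is Proposition 4.1. Its proof adapts the area argument of the Agol–Lackenby 6-theorem [Ag1, La] to surfaces with a free boundary. The constants work for $n\ge7$, which is exactly the range required.

### Results used

We use the Klein–Maskit combination theorem and Poincaré's polyhedron theorem [Mk], Mostow–Prasad rigidity, and the following facts.

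**(T1)** The group $\Delta$ is a maximal Fuchsian group. If $n<\infty$ and $\Delta$ lies in a Kleinian group $K$, then any two $K$-translates of $\Pi$ are equal or disjoint (Martin [Ma]).

**(T2)** *Three-orbifolds* [BMP, BLP].

- In a good orientable 3-orbifold, a two-sided 2-suborbifold or a part of the boundary that is not $\pi_1$-injective has a compressing disc with at most one cone point. In particular, turnovers are $\pi_1$-injective.
- A compact orientable irreducible atoroidal 3-orbifold with non-empty singular set is geometric.
- Finitely generated Kleinian groups have tame quotient orbifolds [AOPSY, Theorem 5.1]. A non-elementary one is therefore a lattice exactly when its Euler characteristic is zero.

**(T3)** *Surface groups* [Th, Bo, Cn]. Suppose $F$ is faithfully realised as a Kleinian group, and let $C$ be the convex hull of its limit set. Then:

- the limit set is connected;
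- each parabolic fixed point is fixed by a parabolic conjugate of some $w_r$;
- each component of $\partial C/F$ has area at most $2\pi|\chi(\Sigma)|=\pi/3$;
- there is a constant $R$ such that each point of $C$ is moved a distance at most $R$ by some element of infinite order.

These follow from the statements for manifolds by passing to a torsion-free normal subgroup of finite index.

## 2. Horoballs and planes

In this section $n=\infty$, and $y$ is the height in the upper half-space.

Let $K$ be a Kleinian group containing $A$, and let $K_\infty$ be the stabiliser of $\infty$. For $\xi=g\infty$ with $g\in K$, put $y_\xi=y\circ g^{-1}$. By the Shimizu–Leutbecher lemma, isometric spheres have radius at most $1$ and the horoballs $\{y_\xi>1\}$ are pairwise disjoint.

If the isometric sphere centred at $\xi$ has radius $\varrho$, then the horoball at $\xi$ has diameter $\varrho^2$. Hence distinct centres satisfy
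$$|\xi-\xi'|\ge\varrho\varrho'. \tag{1}$$

Call $\xi$ *full* if $\varrho=1$. If $\Delta_b\subset K$, then $b$ is full. By (1), if all points of $\mathbb Z[i]$ or all points of $\mathbb Z[\omega]$ are full, then no other point is full.

Say that $K$ has a *rigid cusp* if $K_\infty$ contains a rotation of order greater than $2$. If in addition $\Delta\subset K$, then $K$ contains the translations by $\mathbb Z[i]$ (order $4$) or by $\mathbb Z[\omega]$ (order $3$ or $6$). That ring is then the set of full points.

**Lemma 2.1.** *Suppose $K\supset\Delta$ has no rigid cusp. Consider the planes $g\Pi_b$ with $g\in K$ and $\Delta_b\subset K$. Any two of them are equal or disjoint. Moreover, if $\Delta_b\subset K$ and $|\operatorname{Im}b|\le1$, then $b\in\mathbb Z[i]$.*

*Proof.* Each such plane has a Farey tessellation by ideal triangles whose vertices carry mutually tangent horoballs $\{y_\xi>1\}$.

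Suppose the plane is a hemisphere. The triangle containing its top projects to a non-obtuse Euclidean triangle with sides at most $1$. So the radius of the hemisphere is at most $1/\sqrt3$.

Suppose the plane is vertical. It lies within bounded distance of the horoballs at its Farey vertices, so $\infty$ is one of these vertices. The plane is then a $K_\infty$-translate of $\Pi_b$, and is parallel to $\Pi$.

If two planes meet, translate so that one of them is some $\Pi_b$ and a common point has height at least $\sqrt3/2$. The other plane must then be vertical, so the two coincide.

For the last statement, let $h=|\operatorname{Im}b|$. If $h=0$, then (1) gives $b\in\mathbb Z$. If $0<h<1$, then $S\Pi_b$ has diameter $1/h$ and crosses $\Pi_b$, which is impossible. If $h=1$, the hemispheres $A^kS\Pi_b$ for $k\in\mathbb Z$ and $A^bSA^{-b}\Pi$ all have diameter $1$ and are tangent to both $\Pi$ and $\Pi_b$. They do not cross, so $\operatorname{Re}b\in\mathbb Z$. ∎

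For $\operatorname{Im}\tau\ge2$, Poincaré's theorem applies to the region outside the unit sphere with $|\operatorname{Re}z|\le\frac12$ and $\operatorname{Im}z\le\frac12\operatorname{Im}\tau$. It gives the following.

**(2)** *If $\operatorname{Im}\tau\ge2$, then $\tau\in\mathcal M_\infty$ and the stabiliser of $\infty$ in $G_\tau$ is $D$. If $\operatorname{Im}\tau>2$, then every parabolic fixed point of $G_\tau$ is equivalent to $\infty$.*

**Lemma 2.2.** *Let $\operatorname{Im}\tau\ge0$. Then $G_\tau$ is discrete with a rigid cusp if and only if $\tau\in\omega+\mathbb Z$. In that case $G_\tau$ and $\Gamma_\tau$ are lattices.*

*Proof.* Suppose there is a rigid cusp. Since $\iota\Delta\iota=\Delta_\tau$, the point $\tau$ is full.

A rotation of order $4$ would give $\tau\in\mathbb Z[i]$ and $G_\tau\subset\mathrm{PSL}_2(\mathbb Z[i])$. That group has no element of order $4$. So $\tau\in\mathbb Z[\omega]$, and $\operatorname{Im}\tau<2$ by (2).

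If $\tau\in\mathbb Z[\sqrt{-3}]$, then $G_\tau$ is represented by invertible matrices over a ring whose only units are $\pm1$, so there is no rigid cusp. This leaves $\tau\in\omega+\mathbb Z$.

Conversely, $G_\omega$ and $\Gamma_\omega$ lie in $\mathrm{PGL}_2(\mathbb Z[\omega])$. The element $AS$ has order $3$ and fixes $\omega=\iota S(\infty)$, so $G_\omega$ has a rigid cusp. Both groups contain $S$ and the translations by $\mathbb Z[\omega]$, so both are lattices. ∎

## 3. The boundary surface

In this section $7\le n\le\infty$, $\operatorname{Im}\tau>0$, and $G=G_\tau$ is discrete. If $n=\infty$, we assume $\tau\notin\omega+\mathbb Z$.

By (T1) and Section 2, distinct $G$-translates of $\Pi$ are disjoint. They form a locally finite family, since $\Pi/\Delta$ has finite area.

**Lemma 3.1.** *The translates of $\Pi$ are the boundary planes of a $G$-invariant closed convex region $Z$. The stabiliser of $\Pi$ in $G$ is $\Delta$, and the stabiliser of $L$ is $D$.*

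*Proof.* We first show that no translate $\Pi'=g\Pi$ separates $\Pi$ from $\iota\Pi=\Pi_\tau$. Suppose one does.

The plane $\Pi'$ is $A$-invariant. For $n<\infty$ this holds because it meets $L$, and for $n=\infty$ because it is vertical. Replacing $\Pi'$ by $\iota\Pi'$ if necessary, assume it lies at most halfway from $\Pi$ to $\Pi_\tau$. Let $V,V'$ be the open half-spaces it bounds, with $\Pi\subset V'$.

Each element of $D\setminus\langle A\rangle$ maps $V'$ into $V$. Now let $\delta\in\Delta\setminus\langle A\rangle$. The half-spaces $V$ and $\delta V$ both miss $\Pi$, and their boundaries do not cross. They are not nested, because they are equally far from $\Pi$ and come closest to it at different points (ideal points if $n=\infty$). Hence $\delta V\subset V'$.

By ping-pong, $G=\Delta*_{\langle A\rangle}D$. Since $\langle A\rangle$ is malnormal in $\Delta$, its normaliser in this amalgam is $D$.

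The element $g^{-1}Ag$ preserves $\Pi$ and its sides, so it lies in $\Delta$ by maximality. It is conjugate in $\Delta$ into $\langle A\rangle$. After multiplying $g$ on the right by an element of $\Delta$, we may therefore assume $gL=L$. Then $g$ normalises $\langle A\rangle$, so $g\in D$ and $\Pi'\in\{\Pi,\Pi_\tau\}$. This is a contradiction.

So $\Pi$ and $\Pi_\tau$ bound a common complementary region of the family of planes. Let $Z$ be its closure. Both $\Delta$ and $\iota$ preserve $Z$, so $G$ does. The stabiliser of $\Pi$ is $\Delta$ by maximality. The stabiliser of $L$ permutes $\Pi$ and $\Pi_\tau$, so it equals $D$. ∎

The combination theorem now shows that
$$\widehat\Gamma_\tau:=\langle G,\kappa\rangle=G*_\Delta\langle\Delta,\kappa\rangle \tag{3}$$
is discrete. The translates of $Z$ under this group tile $\mathbb H^3$. The group contains $\Gamma_\tau$ with index at most two.

Remove from $Z/G$ a thin open neighbourhood of the singular edge $(L\cap Z)/D$, or a small cusp neighbourhood if $n=\infty$. Call the result $N$.

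The boundary of $N$ consists of two discs. One lies in $\Pi/\Delta$ and has cone points of orders $2,3$. The other is the frontier of the removed neighbourhood and has cone points of orders $2,2$. Thus $\partial N=\Sigma$, and the composite
$$F\longrightarrow K:=\pi_1N\longrightarrow G$$
is $\rho_\tau$.

If $n=\infty$, then $K=G$. If $n<\infty$, then $G=K/\langle\!\langle a^n\rangle\!\rangle$. In both cases $a$ has infinite order in $K$. For $n<\infty$ this is because $a^n$ lifts to a loop linking $L$ once.

**Lemma 3.2.** *If $n<\infty$, then $K$ is isomorphic to a Kleinian group in which $a=z+1$, $s=-1/z$ and $j=\tau'-z$, with $\operatorname{Im}\tau'\ge0$ and $K_\infty=\langle a,j\rangle$.*

*Proof.* Distinct $\widehat\Gamma_\tau$-translates of $L$ are disjoint, because a finite rotation group has at most one axis of order at least $7$. The stabiliser of $L$ contains $A^\tau$, so it acts cocompactly on $L$.

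Let $M=(\mathbb H^3\setminus\widehat\Gamma_\tau L)/\widehat\Gamma_\tau$. The standard drilling construction [Ag2] is local and invariant under the stabiliser of $L$. It gives $M$ a complete metric of pinched negative curvature in which the removed set becomes a cusp. So $M$ is irreducible and atoroidal, and by (T2) it is hyperbolic.

The frontier of $N$ in $M$ (with the new cusp truncated) is a disc with two cone points. Its only essential curve is $a$, which has infinite order in $\pi_1M$ by the same linking argument. By (T2), $K$ injects into $\pi_1M$.

Normalise the parabolic $a$ to be $z+1$. The relations of $F$ then allow a conjugation giving $s$ and $j$ the stated forms. Apply complex conjugation if necessary to get $\operatorname{Im}\tau'\ge0$.

The stabiliser of $\infty$ in $\pi_1M$ is the peripheral group of the new cusp. This is an extension of the stabiliser of $L$ by $\langle a^n\rangle$. By Lemma 3.1, its intersection with $K$ is $\langle a,j\rangle$. ∎

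## 4. Filling creates no new relations

**Proposition 4.1.** *Identify $F$ with $G_\tau$ for some $\tau\in\mathcal M_\infty$. Let $K\supset F$ be a Kleinian group with $K_\infty=\langle a,j\rangle$. Let $7\le n<\infty$, and let $\mathcal N$ be the normal closure of $a^n$ in $K$. Suppose that*
$$\mathcal N\cap K_\infty=\langle a^n\rangle\qquad\text{and}\qquad K=F\mathcal N .$$
*Then $F\cap\mathcal N$ is the normal closure of $a^n$ in $F$.*

We use the notation of Section 2, so $\Delta$ is the modular group. Let $\Lambda$ be the limit set of $F$, and let $F^+$ be the normaliser of $F$ in $K$. The limit set of $F^+$ is also $\Lambda$.

**Lemma 4.2.** *If $g\in K$ and $g\infty\in\Lambda$, then $g\in F^+$.*

*Proof.* The convex hull of $\Lambda$ goes arbitrarily deep into the horoball at $g\infty$. By the last part of (T3), $g\infty$ is a parabolic fixed point of $F$. If $g\infty\in F\infty$, then $g\in FK_\infty=F$. So assume that $F$ has two inequivalent parabolic fixed points.

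By (T3), some automorphism of $F$ takes $(a,s,j)$ to a triple $(a',s',j')$ in which $a'$ is parabolic and fixes $g\infty$. Write $g^{-1}a'g=a^p$. Since $s'a'$ has order $3$, the isometric sphere of $g^{-1}s'g$ has radius $|p|$. So $p=\pm1$, and $g^{-1}\langle a',s'\rangle g=\Delta_b$ for some $b$.

Also $g^{-1}j'g$ is an involution in $K_\infty$. Therefore
$$g^{-1}Fg=\langle\Delta_b,j\rangle=A^bG_{\tau-2b}A^{-b}.$$
Replacing $\Delta_b$ by $j\Delta_bj=\Delta_{\tau-b}$ if necessary, assume $\operatorname{Im}(\tau-2b)\ge0$. This number is not zero, since $\Lambda$ is not a circle.

By (2), both $\operatorname{Im}\tau$ and $\operatorname{Im}(\tau-2b)$ lie in $(0,2]$. Hence $|\operatorname{Im}b|<1$. Lemma 2.1 gives $b\in\mathbb Z$, so $g^{-1}Fg=F$. ∎

**Lemma 4.3.** *If $\xi\in K\infty\setminus\Lambda$, then $y_\xi\le\sqrt3$ on every geodesic with both ends in $\Lambda$.*

*Proof.* Conjugate by an element of $K$ so that $\xi=\infty$. Let $F'$ be the resulting conjugate of $F$, with limit set $\Lambda'\subset\mathbb C$ and convex hull $C$. Suppose, for a contradiction, that $\Lambda'$ has diameter $2t>2\sqrt3$, realised by points $\lambda_1,\lambda_2$.

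Intersect $C$ with the vertical plane through $\lambda_1$ and $\lambda_2$, and let $\beta$ be the upper boundary of this convex set. It is a properly embedded line in a component $Y$ of $\partial C$. Since $\Lambda'$ is connected, $Y$ is a topological plane.

The line $\beta$ is a graph over the segment $(\lambda_1,\lambda_2)$, lying on or above the geodesic with these ends. By convexity, $y^2$ is strictly concave along this graph, and it tends to $0$ at both ends. So for $0<h<t$ the line $\beta$ has exactly two points of height $h$, and they are at Euclidean distance at least $2\sqrt{t^2-h^2}$.

The set $Y\cap\{y\ge h\}$ is compact for every $h>0$. Hence, on each side of $\beta$ in $Y$, the level set $\{y=h\}$ contains a continuum joining these two points. For almost every $h$ the level set has finite length, so these continua contain rectifiable arcs.

Let $W$ be the region outside all the closed isometric half-balls of $K$. It is disjoint from its images under $K\setminus K_\infty$. Also $|F'\cap K_\infty|\le2$, because $\infty\notin\Lambda'$. So (T3) gives
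$$\operatorname{area}(Y\cap W)\le 2\pi/3. \tag{4}$$

We now bound from below the Euclidean length of each level arc inside $W$. Put $\ell=2\sqrt{3-h^2}$. For $1<h<\sqrt3$ the whole arc lies in $W$ and has length greater than $\ell$.

For $\sqrt3/2<h\le1$, put $q=2\sqrt{1-h^2}<1$. At height $h$ the complement of $W$ is a union of discs of diameter at most $q$. By (1), the distance between two of them is at least
$$\varrho\varrho'-\sqrt{\varrho^2-h^2}-\sqrt{\varrho'^2-h^2}\ \ge\ 1-q ,$$
because the left side is decreasing in each of $\varrho,\varrho'\in[h,1]$.

An arc meeting at most three of these discs has length at least $\ell-3q$ in $W$. An arc meeting at least four has length at least $3(1-q)$ in $W$. This is again at least $\ell-3q$, since $\ell\le3$.

There are two arcs at each level, so the coarea inequality gives
$$\operatorname{area}(Y\cap W)>2\left(\int_{\sqrt3/2}^{\sqrt3}\frac{2\sqrt{3-h^2}}{h^2}\,dh-\int_{\sqrt3/2}^{1}\frac{6\sqrt{1-h^2}}{h^2}\,dh\right).$$
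The two integrals equal $2\sqrt3-2\pi/3$ and $2\sqrt3-\pi$. So the right side is $2\pi/3$, which contradicts (4). ∎

A *height function* at an ideal point $c$ of $\mathbb H^2$ means the imaginary part in an upper half-plane model with $c=\infty$.

**Lemma 4.4.** *Let $P$ be a complete finite-area hyperbolic surface of genus zero, with $k\ge2$ marked cusps and with one further cusp or geodesic boundary circle. Regard its universal cover $\widetilde P$ as a convex subset of $\mathbb H^2$. Choose height functions $y_c$ equivariantly at the lifts $c$ of the marked cusps. The following cannot all hold.*

1. *The horodiscs $\{y_c>1\}$ are pairwise disjoint.*
2. *The generator of the stabiliser of each $c$ translates the horocycle $\{y_c=1\}$ by at least $7$.*
3. *For every $c$, we have $y_c\le\sqrt3$ on $\partial\widetilde P$.*

*Proof.* Suppose they all hold, and put $B_c=\{y_c>\sqrt3/2\}$.

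If the rays from a point to $c$ and $c'$ make an angle $\theta$, then condition 1 gives $y_cy_{c'}\le\sin^2(\theta/2)$ at that point. So $\theta>2\pi/3$ on $B_c\cap B_{c'}$, and no point lies in three of the sets $B_c$.

At a point of $B_c\cap\partial\widetilde P$, condition 3 shows that the ray to $c$ makes an angle greater than $\pi/6$ with the boundary. So no point of $\partial\widetilde P$ lies in two of the sets $B_c$. A non-empty intersection $B_c\cap B_{c'}$ is convex and meets the geodesic $cc'$, so it lies in $\widetilde P$.

Define the cell
$$V_c=\{p\in B_c\cap\widetilde P: y_c(p)>y_{c'}(p)\text{ for all }c'\ne c\}.$$
The cells are disjoint. Put $c$ at $\infty$, with $y_c=y$. By the preceding paragraphs, $V_c$ is obtained from $\{y>\sqrt3/2\}$ by removing pairwise disjoint caps, each lying under a semicircle. A cap cut off by another cusp has width at most $1$. A cap cut off by $\partial\widetilde P$ has width at most $3$.

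The area above a cap of width $w$ is $\phi(w)=2\arctan(w/\sqrt3)$. This function is concave, with $\phi(0)=0$, $\phi(1)=\pi/3$ and $\phi(3)=2\pi/3$. Therefore
$$\phi(w)\ge\tfrac\pi3w\ \text{ on }[0,1],\qquad \phi(w)\ge\tfrac\pi3(w-1)\ \text{ on }[0,3].$$
Away from the caps, the area per unit width is $2/\sqrt3>\pi/3$. So a cell with $e$ boundary caps per period has area at least $(7-e)\pi/3$ in $P$. This is at least $2\pi$ when $e\le1$.

The area of $P$ is $2\pi(k-1)$, so some cell has $e\ge2$. Each boundary cap gives a ray inside its cell, running from the cusp and meeting $\partial P$ perpendicularly. Two such rays from the same cusp cut $P$ into two pieces. Among all pieces obtained in this way, choose one, $P'$, that is minimal under inclusion. Let $k'$ be the number of cusps in its interior.

By minimality, each of these $k'$ cusps has $e\le1$. Their cells are connected and miss the two rays, so they lie in $P'$. The piece $P'$ also contains part of the cell of the cusp that was cut. Hence $\operatorname{area}P'>2\pi k'$.

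On the other hand, $P'$ is a $k'$-punctured triangle with angles $0,\pi/2,\pi/2$. By Gauss–Bonnet its area is exactly $2\pi k'$, a contradiction. ∎

*Proof of Proposition 4.1.* Let $\mathcal N_0\subset F$ be the normal closure of $a^n$ in $F^+$. It suffices to prove $F^+\cap\mathcal N=\mathcal N_0$, because then $F^+=F\,(F^+\cap\mathcal N)=F$.

Suppose instead that there is an element $w\in(F^+\cap\mathcal N)\setminus\mathcal N_0$. Write $w=v_1\cdots v_k$, where each $v_i$ is a $K$-conjugate of a non-zero power of $a^n$. Choose $w$ and this expression so that $k$ is minimal.

A non-trivial element of $\mathcal N$ that fixes a point $\xi\in K\infty$ is itself such a conjugate. If $\xi\in\Lambda$, it lies in $\mathcal N_0$ by Lemma 4.2. Parabolic fixed points of $F^+$ lie in $\Lambda$. Hence $w$ fixes no point of $K\infty$, and $k\ge2$.

Take a sphere with $k$ marked punctures and one outer puncture. Map its group to $K$ by sending the peripheral generators to $v_1,\dots,v_k,w^{-1}$. Equivariantly, send each lift $c$ of a puncture to a fixed point $f(c)\in\widehat{\mathbb C}$ of the corresponding element. We claim:

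**(∗)** *If an essential embedded arc has both ends at marked punctures, then the two ends of any lift have different images under $f$.*

Otherwise, one boundary curve of a regular neighbourhood of the arc and its end punctures would enclose at least two marked punctures, and its image in $\mathcal N$ would fix a point of $K\infty$. We could then replace the enclosed factors by at most one factor, contradicting the minimality of $k$.

Choose an ideal triangulation of the punctured sphere in which no edge is a loop. By (∗) and the fact that $w$ fixes no point of $K\infty$, the vertices of each lifted triangle have distinct images. Straighten the triangles, pull back the metric, and take the completion, as in Thurston's spinning construction [Th].

This gives a surface $P$ of the type in Lemma 4.4 and an equivariant 1-Lipschitz map $f:\widetilde P\to\mathbb H^3$. If $w$ is loxodromic, the outer end becomes a geodesic boundary circle, whose lifts map to axes of conjugates of $w$. Otherwise the outer end is a cusp.

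Choose $y_c$ to agree with $y_{f(c)}\circ f$ near $c$. Following rays to $c$ and using the Lipschitz property gives
$$y_c\le y_{f(c)}\circ f\quad\text{on }\widetilde P. \tag{5}$$
We check the three conditions of Lemma 4.4.

*Condition 2* holds because each $v_i$ translates its horosphere by at least $n\ge7$.

*Condition 1.* If it fails, take the largest $h>1$ for which two horodiscs $\{y_c\ge h\}$ and $\{y_{c'}\ge h\}$ touch. The geodesic $cc'$ lies in $\widetilde P$ and projects to an essential embedded arc. By (5), the horoballs at $f(c)$ and $f(c')$ overlap. So $f(c)=f(c')$, contradicting (∗).

*Condition 3.* Suppose $y_c>\sqrt3$ somewhere on a boundary line. By equivariance, take this line to be the lift of the boundary corresponding to $w$. The perpendicular from $c$ to it lies in $\{y_c>1\}$, so by condition 1 it projects to an embedded arc.

Using this arc to choose peripheral generators, we can write $w=v_1'\cdots v_k'$, where the factors are conjugates of the $v_i$ and $v_1'$ fixes $f(c)$. The axis of $w$ has its ends in $\Lambda$. So (5) and Lemma 4.3 give $f(c)\in\Lambda$, and hence $v_1'\in\mathcal N_0$. Then $v_1'^{-1}w$ contradicts the minimality of $k$.

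All three conditions hold, which contradicts Lemma 4.4. ∎

## 5. The discreteness locus

**Theorem 5.1.** *The points $\tau_n(r,m)$ exist and are unique. For $\operatorname{Im}\tau\ge0$, the following are equivalent:*

- *$G_\tau$ is discrete;*
- *$\Gamma_\tau$ is discrete;*
- *$\tau\in\mathcal D_n$, or else $n=\infty$ and $\tau\in\omega+\mathbb Z$.*

We use the following observation. In $\mathcal O(\infty,r,m)$, a compressing disc for $\Sigma$ separates the four cone points into two pairs and meets the singular graph only once. It must meet the middle edge of the graph, so it misses the two strings of the underlying rational tangle. Hence:

**(6)** *The slope $r$ is the only one that compresses in $\mathcal O(\infty,r,m)$. By (T2), no other $w_{r'}$ has finite order in its group, and $w_r$ has order $m$.*

*Proof.* **Step 1: the two groups.** The group $\langle\Delta,\Delta_\tau\rangle$ lies in $\Gamma_\tau$ and has index at most two in $G_\tau$. So if $\Gamma_\tau$ is discrete, then so is $G_\tau$. For $\operatorname{Im}\tau>0$ the converse follows from (3) and Lemma 2.2.

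For real $\tau$, maximality of $\Delta$ shows that either group is discrete exactly when $\tau\in\mathbb Z$. Then $G_\tau=\langle\Delta,\kappa\rangle$. Its quotient is the double of a half-infinite prism over the $(2,3,n)$ triangle. This is the interior of $\mathcal O(n,r,2)$ with $r\in\mathbb Z$. By (6), no other pair $(r,m)$ gives this orbifold.

**Step 2: necessity.** Let $G$ be as in Section 3, and consider the map $F\to K=\pi_1N$.

Suppose this map is injective. If $n=\infty$, then $\tau\in\mathcal M_\infty$. If $n<\infty$, realise $K$ as in Lemma 3.2 and let $\mathcal N$ be the kernel of $K\to G$. We have $\mathcal N\cap K_\infty=\langle a^n\rangle$, because $D$ has order $2n$. We have $K=F\mathcal N$, because $\rho_\tau$ is onto. Proposition 4.1 then gives $\ker\rho_\tau=\langle\!\langle a^n\rangle\!\rangle$, so $\tau\in\mathcal M_n$.

Suppose the map is not injective. By (T2), some $w_r$ bounds a disc in $N$ with at most one cone point, of order $m$. Here $r\ne\infty$, since $a$ has infinite order. Also $m\ge2$, since $w_r$ is a product of elements of orders $2$ and $3$.

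Let $Q\subset\mathbb H^3/G$ be the union of the complement of $N$ with a regular neighbourhood of $\Sigma$ and this disc. The frontier of $Q$ consists of two turnovers, of types $(2,2,m)$ and $(2,3,m)$. They are $\pi_1$-injective, so they split $G$ as a graph of groups.

The vertex group $\pi_1Q$ surjects onto $G$. So each turnover separates, and the piece beyond it has the same group as the turnover. That piece is a cone, a cusp or a funnel, according as the turnover is spherical, Euclidean or hyperbolic. Thus $\mathbb H^3/G$ is the interior of $\mathcal O(n,r,m)$, with holonomy $\rho_\tau$.

**Step 3: existence for $n<\infty$.** Restore all four vertices of the singular graph in $S^3$, and relabel every edge by $2$. The double cover branched over the two-bridge link is a lens space, and the tunnels lift to its two core circles. So the relabelled orbifold is spherical, and therefore good and irreducible.

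Consequently, any sphere meeting the graph in at most three points bounds a ball containing nothing, an unknotted arc, or a standard neighbourhood of a vertex. Hence $\mathcal O(n,r,m)$ is irreducible and its Euclidean turnovers are boundary parallel.

A torus or an $S^2(2,2,2,2)$ misses the edge labelled $n$. It also misses the edge labelled $m$ unless $m=2$. So it can be isotoped into $\Sigma\times[0,1]$ or into $\mathcal O(\infty,r,2)$. The group of the first is $F$, and that of the second is an amalgam of finite groups. Neither contains $\mathbb Z^2$, so the surface compresses.

By (T2), the orbifold is geometric. It has a boundary component of negative Euler characteristic, so its interior is hyperbolic.

The holonomy is discrete and faithful on the triangle group $\langle a,s\rangle$, so we may assume $(a,s)\mapsto(A,S)$. The image of $j$ is an involution inverting $A$, so it equals $A^\tau\kappa$ for some $\tau$. Reflection in $\Pi$ replaces $\tau$ by $\bar\tau$, so we may take $\operatorname{Im}\tau\ge0$.

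**Step 4: existence for $n=\infty$.** Step 1 covers $r\in\mathbb Z$, $m=2$. In the other cases, apply Lemma 3.2 to $\tau_7(r,m)$. Its group $K$ is $\pi_1\mathcal O(\infty,r,m)$. We obtain a discrete $G_{\tau'}$ without rigid cusp such that $\ker\rho_{\tau'}=\langle\!\langle w_r^m\rangle\!\rangle$. By Step 2, it uniformises some $\mathcal O(\infty,r',m')$. By (6), $(r',m')=(r,m)$.

**Step 5: uniqueness.** The ends of these orbifolds are cusps and funnels over Fuchsian triangle groups. Except in the rigid case of Step 1, the convex core therefore has finite volume and totally geodesic boundary. Mostow–Prasad rigidity, applied to its double, determines the holonomy up to an isometry. The only isometries centralising $\Delta$ are the identity and the reflection in $\Pi$. So $\tau$ is unique once $\operatorname{Im}\tau\ge0$. ∎

## 6. Proofs of Theorem A and Corollary B

Let $(A,B)$ be an extremal pair generating $\Gamma$, and put $C=BAB^{-1}$.

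### Elliptic type

By [JK], $A$ has order $n\ge7$ and $\operatorname{tr}AC=1$. For $A'\in\langle A\rangle$, the number $J(A',B)$ is proportional to $|\operatorname{tr}^2A'-4|$. So Jørgensen's inequality forces $A$ to rotate by $2\pi/n$.

Put $S=ACA$. Then $\operatorname{tr}S=\operatorname{tr}A\operatorname{tr}AC-\operatorname{tr}C=0$. From $S^2=(AC)^3=1$ we get $S=CAC$, and hence $SAS=C$. Thus $\langle A,C\rangle=\langle A,S\rangle=\Delta$.

The element $SB$ commutes with $A$, so $B=SA^\tau$ and $\Gamma=\Gamma_\tau=\Gamma_{-\tau}$. Conversely, $J(A,SA^\tau)=J(A,S)=1$ for every $\tau$. Theorem 5.1 now gives (E).

### Parabolic type

Normalise so that $A=z+1$ and $B=\sigma A^\tau$, where $\sigma(z)=-1/(\gamma z)$. Then $\gamma=\operatorname{tr}[A,B]-2$, so $J(A,B)=|\gamma|$. Conjugation by $\kappa$ changes the sign of $\tau$, so we may assume $\operatorname{Im}\tau\ge0$.

We first restrict $\gamma$, using trace inequalities in the manner of Gehring and Martin. The group $\langle A,\sigma\rangle$ contains $\langle A,C\rangle$ with index at most two, so it is discrete. The lower left entries of $CA^{\pm1}\sigma$ have moduli $|1\mp\gamma|$, and each is $0$ or at least $1$. Hence $\gamma=\pm1$ or $|\operatorname{Re}\gamma|\le\frac12$.

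The same holds for $\gamma^2$, which is the parameter of the extremal pair $(A,C)$. Therefore $\gamma^4=1$ or $\gamma^6=1$.

**Case $\gamma=\pm1$.** Here $\langle A,C\rangle=\Delta$. The group $\Gamma$ is $\Gamma_\tau$ if $\gamma=1$, and is $\kappa G_\tau\kappa$ if $\gamma=-1$. Theorem 5.1 gives (P1).

**Case $\gamma\in\{\pm\omega,\pm\bar\omega\}$.** By Riley [Ri], $\langle A,C\rangle$ is the figure-eight knot group. It has finite index in $\mathrm{PSL}_2(\mathbb Z[\omega])$ and has one cusp, so every point of $\mathbb Z[\omega]$ is full. The point $-\tau=B^{-1}\infty$ is also full, so $\tau\in\mathbb Z[\omega]$. Conversely, for such $\tau$ the group is a lattice contained in $\mathrm{PGL}_2(\mathbb Z[\omega])$. This gives (P3).

**Case $\gamma=\pm i$.** One of $C^{\pm1}$ is $z/(iz+1)=\kappa A^iSA^{-i}$. Therefore
$$H:=\langle A,C\rangle=\langle\Delta_i,\kappa\rangle=A^{-i}G_{2i}A^i .$$
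This group lies in $\mathrm{PSL}_2(\mathbb Z[i])$ and $\sigma$ does not. So $H$ has index two in $H^+=\langle H,\sigma\rangle$.

We have $A^\tau BA^{-\tau}=\kappa B^{-1}\kappa$ and $A^{2\tau}=\kappa B^{-1}\kappa B$. So $\Gamma$ has index at most two in
$$\Gamma^+=\langle\Gamma,A^\tau\rangle=\langle H^+,\ A^iG_{\tau-2i}A^{-i}\rangle .$$

Suppose $\Gamma^+$ is discrete. Its conjugate $A^{-i}\Gamma^+A^i$ contains $\Delta_b$ for $b=0,\,-2i,\,\tau,\,\tau-2i$. There are three possibilities.

- There is a rigid cusp. Since $-2i$ is full, the set of full points is $\mathbb Z[i]$. So $\tau\in\mathbb Z[i]$.
- There is no rigid cusp and $\operatorname{Im}\tau\le3$. Lemma 2.1, applied to $\tau$ or to $\tau-2i$, gives $\tau\in\mathbb Z[i]$.
- There is no rigid cusp and $\operatorname{Im}\tau>3$. Theorem 5.1 and Lemma 2.2 give $\tau-2i\in\mathcal D_\infty$.

Conversely, if $\tau\in\mathbb Z[i]$, then $\Gamma\subset\mathrm{PGL}_2(\mathbb Z[i])$.

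Suppose $\tau-2i\in\mathcal D_\infty$. The half-plane $\operatorname{Im}z>1$ is a component of the domain of discontinuity of $H$, and hence of $H^+$. Its stabiliser is $\Delta_i$, by maximality. The opposite half-plane is precisely invariant under $\Delta_i$ in $A^iG_{\tau-2i}A^{-i}$, by Lemma 3.1 (or directly, if $\tau-2i\in\mathbb Z$). By the combination theorem,
$$\Gamma^+\cong H^+*_\Delta G_{\tau-2i} \tag{7}$$
and this group is discrete. This gives (P2) and proves Theorem A. ∎

### Proof of Corollary B

Let $\tau\in\mathcal D_n$. The Euler characteristic of a compact 3-orbifold is half that of its boundary. Therefore
$$\chi(G_\tau)-\tfrac12\chi(\Delta)=\begin{cases}-1/12,&\tau\in\mathcal M_n,\\[2pt] \tfrac12\min\big(0,\tfrac1m-\tfrac16\big),&\tau=\tau_n(r,m).\end{cases}$$
In particular $\chi(G_\tau)<0$, so $G_\tau$ is never a lattice.

For non-real $\tau$, the displayed number equals $\chi(\widehat\Gamma_\tau)$ by (3). For real $\tau$ we have $\Gamma_\tau=\Delta$.

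Since $\chi(H^+)=-1/12$, the same formula with parameter $\tau-2i$ gives $\chi(\Gamma^+)$ in (7). The remaining parameters in (P2) are $\tau\in\mathbb Z$ and $\tau\in i+\mathbb Z$. In the first case $\Gamma=H^+$, which is not a lattice. In the second, $\Gamma^+$ contains $S$ and the translations by $\mathbb Z[i]$, so it is a lattice.

The list of lattices now follows from (T2) and Lemma 2.2. Cocompactness requires $n<\infty$ and $Z/G_\tau$ compact, which for these lattices means $m\le5$.

Finally, fix $n$ and $m$. A finite graph contains only finitely many links, so the orbifolds $\mathcal O(n,r,m)$ have infinitely many homeomorphism types as $r$ varies. Each is recovered by cutting $\mathbb H^3/\widehat\Gamma_\tau$ along the image of $\Pi$. A lattice has only finitely many extensions of index two, and only finitely many conjugacy classes of $(2,3,n)$ triangle subgroups. So infinitely many of the groups $\Gamma_\tau$ are pairwise non-conjugate. ∎

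## 7. Proof of Theorem C

A cocompact Jørgensen group is some $\Gamma_\tau$ with $n<\infty$. Suppose it is arithmetic. By [Ca, Theorem 5.4], $\Delta$ is arithmetic, so
$$n\in\{7,8,9,10,11,12,14,16,18,24,30\}.$$
By the same theorem, the invariant trace field $k$ is a non-real quadratic extension of $k_n=\mathbb Q(\cos\frac{2\pi}n)$. It has exactly one complex place, and all squared traces are algebraic integers in $k$.

### Step 1: $2\operatorname{Re}\tau$ is an integer

Put $\zeta=e^{2\pi i/n}$ and $\nu=e^{2\pi i\tau/n}$. For every integer $l$, the number
$$\zeta^l\nu+\zeta^{-l}\nu^{-1}=\operatorname{tr}^2A^{\tau+l}-2$$
is an integer of $k$. So $\nu$ is a unit in $k(\zeta)$.

The field $k$ has a real place, so $\zeta\notin k$. The non-trivial automorphism of $k(\zeta)/k$ inverts $\zeta$, and by the displayed formula it also inverts $\nu$. Its composite $\psi$ with complex conjugation has fixed field $\mathbb Q(\zeta)$.

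Thus $\nu\psi(\nu)=\nu/\bar\nu$ is an integer of $\mathbb Q(\zeta)$ of modulus one. By Kronecker's theorem, $\nu/\bar\nu=\pm\zeta^l$ for some $l$.

For even $n$ the sign can be absorbed into $l$. For $n=7,9,11$, we use the fact that
$$\operatorname{tr}^2(SA^\tau)=\frac{\zeta(\nu-1)^2}{\nu(\zeta-1)^2}$$
is an algebraic integer. This gives $\nu\equiv\bar\nu\equiv1\pmod{\zeta-1}$. Since $\zeta-1$ does not divide $2$, the sign is $+$.

As $\nu/\bar\nu=e^{4\pi i\operatorname{Re}\tau/n}$, we conclude that $2\operatorname{Re}\tau\in\mathbb Z$. Since $\Gamma_{\tau+1}=\Gamma_\tau$, we may assume $\operatorname{Re}\tau\in\{0,\frac12\}$.

### Step 2: reduction to Coxeter polyhedra

Let $\mu_1$ be the reflection in the plane containing the axes of $A$ and $S$. Define further reflections
$$\mu_2=A\mu_1,\qquad \mu_3=\mu_1S,\qquad \mu_4=A^\tau\mu_3A^{-\tau},$$
and let $\mu_5$ be the reflection in the plane midway between $\Pi$ and $\Pi_\tau$. Write $M_i$ for the mirror of $\mu_i$, and $d$ for the distance from $\Pi$ to $\Pi_\tau$.

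The reflection $\mu_1$ normalises $G_\tau$, so it acts on $N$. On $\Sigma$ it induces
$$(a,s,j)\mapsto(a^{-1},\ s,\ a^{-2\operatorname{Re}\tau}j).$$
This map fixes exactly two slopes, namely $\infty$ and $\operatorname{Re}\tau$. By (6), any discrete point on these two vertical lines that is not in $\mathcal M_n$ has $r=\operatorname{Re}\tau$.

For $r=0$ we have $\rho_\tau(w_0)=\mu_3\mu_5$. For $r=\frac12$ we have $\rho_\tau(w_{1/2})=\mu_1\mu_3\mu_4\mu_1$.

Put
$$x=2\cos\frac\pi n,\qquad u=2\cos\frac\pi m,\qquad \varepsilon=\frac{4-x^2}{x^2-3}.$$
Take normal vectors $e_i$ to the mirrors, of squared norm $2$. Split each into its component in the span of $e_1,e_2$ and its component orthogonal to that span. The orthogonal components of $e_3$ and $e_4$ have squared norm $-2/\varepsilon$ and product $-(2/\varepsilon)\cosh d$. It follows that $M_3$ meets $M_5$ (for $r=0$) or $M_4$ (for $r=\frac12$) at angle $\pi/m$ when
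$$2\cosh d=\begin{cases}2+u^2\varepsilon,&r=0,\\ x+(x+u)\varepsilon,&r=\tfrac12.\end{cases} \tag{8}$$

For these values of $d$, four of the mirrors bound a Coxeter polyhedron:

- for $r=0$, the mirrors $M_1,M_2,M_3,M_5$, with linear diagram labelled $n,3,m$;
- for $r=\frac12$, the mirrors $M_1,M_2,M_3,M_4$, with cyclic diagram labelled $n,3,m,3$.

The corresponding reflection group contains $\langle\Delta,\Delta_\tau\rangle$. So $G_\tau$ is discrete, and $\rho_\tau(w_r)$ has order $m$. Since $w_r$ has infinite order in the amalgam, $\tau\notin\mathcal M_n$. By uniqueness, (8) describes $\tau_n(r,m)$.

Truncate the polyhedron by $\Pi$, and also by $\Pi_\tau$ when $r=\frac12$. In the cocompact cases, this gives a compact Coxeter polyhedron whose reflection group is commensurable with $\Gamma_\tau$. These cases are $m\in\{3,4,5\}$ for $r=0$, and $m\in\{2,3,4,5\}$ for $r=\frac12$. For $r=0$ the polyhedra are prisms, whose arithmeticity is also studied in [BY].

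### Step 3: Vinberg's criterion

By [Vi], a cocompact reflection group is arithmetic exactly when the cyclic products of the Gram matrix (normalised to have diagonal $2$) are algebraic integers generating a totally real field, and the form is definite at every non-identity embedding of that field.

For $r=0$, the cyclic products are generated by $x^2$, $u^2$ and $2+2\cosh d$.

For $r=\frac12$, truncation adds the Gram entries $-2\cosh d$ and $-v$, where
$$v^2=4\sinh^2d/\varepsilon=3+xu+2(x+u)\cosh d .$$
The field of cyclic products is then $\mathbb Q(x^2,u^2,xu)$.

The block belonging to $M_1,M_2,M_3$ is indefinite at any embedding that fixes $k_n$. It is definite at the other embeddings, because $\Delta$ is arithmetic. So the criterion reduces to three conditions.

**(a)** $u^2\in k_n$. If $r=\frac12$, then also $xu\in k_n$.

**(b)** The Gram determinant of the four mirrors is positive at every non-identity embedding of $k_n$. This determinant is $(4-x^2)(4-u^2)-4$ for $r=0$, and $(xu+3)^2-4(x+u)^2$ for $r=\frac12$.

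**(c)** $2\cosh d$ is an algebraic integer. By (8), this says that $x^2-3$ divides $u^2$ for $r=0$, and divides $x+u$ for $r=\frac12$.

Let $X$ be the largest conjugate of $x^2$ other than $x^2$ itself. With norms taken from $k_n$ to $\mathbb Q$, we have:

| $n$ | 7 | 8 | 9 | 10 | 11 | 12 | 14 | 16 | 18 | 24 | 30 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $X$ | 1.55 | 0.59 | 2.35 | 1.38 | 2.83 | 0.27 | 2.45 | 2.77 | 1.65 | 2.52 | 2.21 |
| $\lvert\operatorname{Norm}(x^2-3)\rvert$ | 1 | 1 | 1 | 1 | 1 | 2 | 1 | 1 | 3 | 2 | 5 |

For $r=0$:

- **$m=3$.** Condition (b) is $X<8/3$, and (c) requires $x^2-3$ to be a unit. This leaves $n=7,8,9,10,14$.
- **$m=4$.** Condition (b) is $X<2$, and (c) then excludes $n=18$. This leaves $n=7,8,10,12$.
- **$m=5$.** Condition (a) gives $n=10$ or $30$. Condition (c) excludes $n=30$, and $n=10$ satisfies all three conditions.

For $r=\frac12$:

- **$m=2$.** Condition (b) is $X<9/4$. For $n=12,18,30$ the norm of $x^2$ is $1,3,1$ respectively, so (c) fails. This leaves $n=7,8,10$.
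- **$m=3$.** Condition (a) says that $n$ is odd. The determinant is $(1-x)(5+3x)$, so the other conjugates of $x$ must lie in $(-\frac53,1)$. This holds for $n=7,9$ and fails for $n=11$. Condition (c) holds for both $n=7$ and $n=9$.
- **$m=4$.** Condition (a) forces $n=12$. Then $(x+u)^2=3(2+\sqrt3)$ has odd norm, so (c) fails.
- **$m=5$.** Condition (a) requires $n$ to be an odd multiple of $5$, and there is none in the list.

This gives the fifteen triples of Theorem C, and all of them are arithmetic.

### Step 4: the fifteen groups are distinct

In each group, $n$ is the largest order of an elliptic element. All axes of order $n$ are equivalent under $\widehat\Gamma_\tau$, which normalises $\Gamma_\tau$. By Lemma 3.1 and (3), the least positive translation length along such an axis is $d$. So $n$ and $d$ are conjugacy invariants.

For the values of $n$ that occur more than once, (8) gives the following values of $2\cosh d$.

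| $n$ | $r=0$ | $r=1/2$ |
|---|---|---|
| 7 | 5.05, 8.10 | 7.30, 10.34 |
| 8 | 3.41, 4.83 | 4.46 |
| 9 | 2.88 | 4.41 |
| 10 | 2.62, 3.24, 3.62 | 3.08 |

The values in each row are distinct, so the fifteen groups are pairwise non-conjugate. ∎
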